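\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[authoryear,round]{natbib}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}{Lemma}
\theoremstyle{remark}
\newtheorem{assumption}{Assumption}
\newtheorem{example}{Example}
\newtheorem*{examplecont}{Example 1 (continued)}

\newcommand{\KL}{\mathrm{KL}}
\newcommand{\rmd}{\mathrm{d}}
\newcommand{\bA}{\mathbf{A}}
\newcommand{\bB}{\mathbf{B}}
\newcommand{\bE}{\mathbf{E}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\bQ}{\mathbf{Q}}
\newcommand{\bU}{\mathbf{U}}
\newcommand{\bW}{\mathbf{W}}
\newcommand{\bPi}{\mathbf{\Pi}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cM}{\mathcal{M}}
\defcitealias{plhg}{PLHG}

\title{Group invariance and growth-rate optimality: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

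\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of P\'erez-Ortiz, Lardy, de Heide and Gr\"unwald on testing between two group models. It states that, for an amenable group, the infimum of the Kullback-Leibler divergence between mixtures of the two models equals the divergence between the distributions of a maximally invariant statistic. We write the divergence as an integral over Neyman-Pearson problems, average the optimal test of each problem over the group, and apply Fatou's lemma. The two moment conditions of the original theorem are replaced by finiteness of one divergence, and the action need not be free or proper. As a consequence, Jeffreys' Bayesian t-test with a Cauchy prior is growth-rate optimal.
\end{abstract}

\section{Introduction}

We consider testing problems in which each hypothesis consists of the transforms of a single distribution by a group $G$. Let $\bP$ and $\bQ$ be distributions for the data $X$, and let $\bP_g$ and $\bQ_g$ be the corresponding distributions of $gX$. The problem is
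\begin{equation}\label{eq:problem}
  \mathcal H_0: X\sim\bP_g,\ g\in G
  \quad\text{vs.}\quad
  \mathcal H_1: X\sim\bQ_g,\ g\in G.
\end{equation}
The standard instance is the t-test, where $g$ is the unknown scale. A maximally invariant statistic $M$ records only the orbit of $X$. It has a single distribution $\bP^M$ under $\mathcal H_0$ and a single distribution $\bQ^M$ under $\mathcal H_1$.

\citet[\citetalias{plhg} below]{plhg} showed that reducing the data to $M$ costs nothing in terms of worst-case growth of evidence. Their main result, Theorem~2 of that article, is the following identity for the Kullback-Leibler (KL) divergence:
\begin{equation}\label{eq:main}
  \inf_{\bPi_0,\bPi_1}\KL(\bPi_1\bQ,\bPi_0\bP)=\KL(\bQ^M,\bP^M).
\end{equation}
Here $\bPi_0\bP$ and $\bPi_1\bQ$ are the mixtures of the two models under priors $\bPi_0$ and $\bPi_1$ on $G$. They prove \eqref{eq:main} for amenable $G$, under topological and moment conditions. It implies that the likelihood ratio of $M$ is growth-rate optimal in the worst case (GROW) among all \textit{e}-statistics.

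The purpose of this article is to prove \eqref{eq:main} more simply. The classical Hunt-Stein argument averages a test over the group, and it depends on power being linear in the test. \citetalias{plhg} point out that their objective is nonlinear, and they estimate the divergence directly instead. However, the KL divergence is an integral of the optimal values of linear testing problems, one for each threshold on the likelihood ratio. We apply the averaging argument at each threshold separately. The same averaging supplies an integrable bound, so the limit can be taken under the integral.

Section~\ref{sec:prep} fixes the setting and reviews earlier work. Section~\ref{sec:main} states the results and applies them to the t-test. Section~\ref{sec:discussion} examines their scope, and Section~\ref{sec:proofs} contains the proofs. The whole proof of the main theorem is in Section~\ref{sec:mainproof}.

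\section{Preparation for the Main Results}\label{sec:prep}

\subsection{Notation}

The sample size plays no role, so $X$ stands for the entire sample and $\cX$ for the space in which it lies. Expectation under $\bP$ is written $\bE^{\bP}$, and expectation under $\bP_g$ is written $\bE^{\bP}_g$. A prior is a Borel probability distribution on $G$. For a prior $\bPi$, the mixture $\bPi\bP=\int\bP_g\,\rmd\bPi(g)$ is the distribution of $gX$ when $g\sim\bPi$ and $X\sim\bP$ are independent. We set $\KL(\bA,\bB)=\bE^{\bA}[\ln(\rmd\bA/\rmd\bB)]$ if $\bA\ll\bB$, and $\KL(\bA,\bB)=\infty$ otherwise. A test is a measurable function with values in $[0,1]$. Finally, $u_+=\max\{u,0\}$.

\subsection{Group invariance}

Throughout, $G$ is a locally compact Polish group acting on $\cX$. A statistic $M=m(X)$, with $m:\cX\to\cM$ measurable, is maximally invariant if the nonempty level sets of $m$ are exactly the orbits of $G$.

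For such groups the usual definitions of amenability are equivalent \citep{bondarmilnes}. We use Reiter's form: $G$ is amenable if there are priors $\bU_1,\bU_2,\dots$ such that
\begin{equation}\label{eq:reiter}
  \lim_{k\to\infty}\ \sup_{B\subseteq G\text{ Borel}}\bigl|\bU_k\{B\}-\bU_k\{Bh\}\bigr|=0
  \qquad\text{for every }h\in G.
\end{equation}
This follows at once from the form with which the proof of \citetalias{plhg} begins. That form provides compact sets $C_k$ with $\rho\{C_k\}/\rho\{C_kK\}\to1$ for every nonempty compact $K$, where $\rho$ is a right Haar measure. If $\bU_k$ is $\rho$ restricted to $C_k$ and normalized, the supremum in \eqref{eq:reiter} is at most $\rho\{C_k\cup C_kh\}/\rho\{C_k\}-1$. Taking $K=\{1,h\}$ shows that it tends to zero.

\begin{example}[t-test]
Let $G=(\mathbb R^+,\cdot)$ act on $\cX=\mathbb R^n\setminus\{0\}$ by scaling, so that $M=X/\|X\|$ is maximally invariant. Condition \eqref{eq:reiter} holds if $\ln g$ is uniform on $[-k,k]$ under $\bU_k$. Take $\bP=N(0,I_n)$ and $\bQ=\int N(\delta\mathbf 1,I_n)\,\rmd\bW(\delta)$, where $\bW$ is a distribution for the effect size $\delta$, and call their densities $p$ and $q$. Passing to polar coordinates shows that the likelihood ratio of $M$ is
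\begin{equation}\label{eq:ttest}
  \frac{\int_0^\infty \sigma^{-n}q(X/\sigma)\,\rmd\sigma/\sigma}
       {\int_0^\infty \sigma^{-n}p(X/\sigma)\,\rmd\sigma/\sigma}.
\end{equation}
For a Cauchy distribution $\bW$, this is the Bayesian t-test of \citet{jeffreys}.
\end{example}

\subsection{Optimality criteria for \textit{e}-statistics}

An \textit{e}-statistic for \eqref{eq:problem} is a statistic $T\ge0$ with $\bE^{\bP}_g[T]\le1$ for all $g\in G$. Following \citet{ghk}, it is called GROW if it maximizes the first of the quantities
\[
  \inf_{g\in G}\bE^{\bQ}_g[\ln T]
  \qquad\text{and}\qquad
  \inf_{g\in G}\Bigl\{\bE^{\bQ}_g[\ln T]-\sup_{T'\ e\text{-stat.}}\bE^{\bQ}_g[\ln T']\Bigr\}
\]
over all \textit{e}-statistics, and relatively GROW if it maximizes the second. Our arguments do not depend on the value assigned to expectations of the form $\infty-\infty$.

\subsection{Previous and related work}

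The closest work is \citetalias{plhg}, whose proof of \eqref{eq:main} is the only earlier one that we know. It uses a cross-section theorem of \citet{bondar} to split the data into a group element and an orbit, and it builds priors on products of three growing compact sets. After the chain rule, the remaining conditional divergence is cut into two terms. One is bounded by a computation with left and right Haar measures. The other is bounded by the inequalities of Jensen and H\"older, which is where the moment conditions enter. None of these steps is needed here.

Both of our ingredients are classical. Averaging a test against almost invariant priors is the idea of Hunt and Stein \citep[Section~8.5]{lehmann}; \citet{orbanz} develops it for general convex problems. The representation of a divergence as an integral of Bayes risks, Lemma~\ref{lem:integral} below, goes back to \citet{of}; see also \citet{liesevajda} and \citet{sasonverdu}. Liese and Vajda use it, as we do, to deduce properties of divergences from properties of tests. Our contribution is to combine the two ingredients, and we prove what we need of each.

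In a similar spirit, the least favorable pairs of \citet{huberstrassen} minimize many divergences at once. The mixtures below play that role asymptotically. \citet{sayagshalom} pass from almost invariance in total variation to almost invariance in divergence, for measures on a group under a uniform boundedness condition. \citet{ram} prove a duality theorem for the GROW criterion with bounded \textit{e}-statistics and arbitrary hypotheses. Its dual problem ranges over finitely additive limits of mixtures, whereas \eqref{eq:main} concerns the mixtures themselves.

\section{Main Results}\label{sec:main}

\subsection{The divergence between two group models}

The idea is easiest to see when $G$ is finite and $\bU$ is the uniform prior. For a test $\phi$, let $f(x)=|G|^{-1}\sum_{g}\phi(gx)$. The rejection probabilities of $\phi$ under $\bU\bP$ and $\bU\bQ$ are those of $f$ under $\bP$ and $\bQ$. Since $f$ is constant on orbits, it is a test based on $M$. Hence no test separates the two mixtures better than tests based on $M$ separate $\bP^M$ from $\bQ^M$. Lemma~\ref{lem:integral} turns this into an inequality between divergences. For an amenable group the averaged tests are constant on orbits only in the limit, and this is enough.

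We require only measurability of the action.

\begin{assumption}\label{ass}
The space $\cX$ is Polish, with its Borel $\sigma$-algebra, and the action $G\times\cX\to\cX$ is measurable. The $\sigma$-algebra on $\cM$ is countably generated and contains the singletons.
\end{assumption}

\begin{theorem}\label{thm:main}
Let $M$ be maximally invariant, let $G$ be amenable, and let Assumption~\ref{ass} hold. If $\KL(\bQ,\bP)<\infty$, then every sequence of priors satisfying \eqref{eq:reiter} gives
\[
  \inf_{\bPi_0,\bPi_1}\KL(\bPi_1\bQ,\bPi_0\bP)
  =\lim_{k\to\infty}\KL(\bU_k\bQ,\bU_k\bP)
  =\KL(\bQ^M,\bP^M).
\]
\end{theorem}

This contains Theorem~2 of \citetalias{plhg}, with their $X^n$, $\bP_1$ and $\bQ_1$ as our $X$, $\bP$ and $\bQ$. They assume a free, continuous and proper action on a locally compact Polish space. The orbit space, in which their proof takes $M$ to lie, is then locally compact, Hausdorff and second countable. Thus Assumption~\ref{ass} holds for it, as it does for every maximal invariant with values in a Euclidean or other standard Borel space. The first of their two moment conditions is $\bE^{\bQ}[|\ln(q(X)/p(X))|^{1+\varepsilon}]<\infty$ for some $\varepsilon>0$, where $p$ and $q$ are densities of $\bP$ and $\bQ$. It implies $\KL(\bQ,\bP)<\infty$. We do not need their second moment condition, their relatively invariant dominating measure, or a common support.

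\subsection{GROW \textit{e}-statistics}

Theorem~\ref{thm:main} can be applied to a pair of mixtures in place of $\bP$ and $\bQ$. This weakens its hypothesis further and extends Corollaries~3 and~5 of \citetalias{plhg}.

\begin{corollary}\label{cor:grow}
In Theorem~\ref{thm:main}, replace the condition $\KL(\bQ,\bP)<\infty$ by
\begin{equation}\label{eq:finite}
  \KL(\bPi_1\bQ,\bPi_0\bP)<\infty\quad\text{for some priors }\bPi_0,\bPi_1 .
\end{equation}
Then \eqref{eq:main} holds, and $T^M=(\rmd\bQ^M/\rmd\bP^M)(M)$ is a GROW \textit{e}-statistic. If $\KL(\bQ,\bPi_0\bP)<\infty$ for some prior $\bPi_0$, then $T^M$ is also relatively GROW.
\end{corollary}

\begin{examplecont}
\citetalias{plhg} obtain optimality of \eqref{eq:ttest} when $\bW$ has a finite moment of order $2+\varepsilon$, and they leave the Cauchy prior undecided. In fact, $\int\ln(1+|\delta|)\,\rmd\bW(\delta)<\infty$ suffices. Let $\bPi_0$ be the distribution of $1/|Z|$ for a standard normal $Z$. Then $\bPi_0\bP$ is the multivariate Cauchy distribution, with density $c_n(1+\|x\|^2)^{-(n+1)/2}$ for a constant $c_n>0$. Since $q\le1$,
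\[
  \KL(\bQ,\bPi_0\bP)\le-\ln c_n+(n+1)\,\bE^{\bQ}[\ln(1+\|X\|)].
\]
The right side is finite because $1+\|X\|\le(1+\sqrt n\,|\delta|)(1+\|X-\delta\mathbf 1\|)$ and $X-\delta\mathbf 1$ is standard normal. By Corollary~\ref{cor:grow}, Jeffreys' Bayes factor is both GROW and relatively GROW for \eqref{eq:problem}.
\end{examplecont}

\section{Discussion}\label{sec:discussion}

\subsection{Finiteness cannot be dropped}

If $\KL(\bQ^M,\bP^M)$ is finite, then \eqref{eq:finite} is clearly necessary for \eqref{eq:main}. It is not automatic. Let $G=\mathbb Z$ act on $\mathbb Z^2$ by translating the second coordinate, so that $M$ is the first coordinate. Let $Y$ have a mass function $\pi$ on $\mathbb Z$ of infinite entropy, and let $\bP$ and $\bQ$ be the distributions of $(Y,0)$ and $(Y,Y)$. Then $\KL(\bQ^M,\bP^M)=0$. For any priors, with mass functions $w_0$ and $w_1$,
\[
  \KL(\bPi_1\bQ,\bPi_0\bP)=\sum_{g}w_1(g)\sum_y\pi(y)\ln\frac{w_1(g)}{w_0(g+y)}=\infty,
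\]
because, by Gibbs' inequality, $-\sum_y\pi(y)\ln w_0(g+y)$ is at least the entropy of $\pi$.

\subsection{Other divergences}

The logarithm enters the proof of Theorem~\ref{thm:main} only through the weight $1/t$ in Lemma~\ref{lem:integral}. Let $F$ be convex and twice continuously differentiable on $(0,\infty)$, with $F(1)=0$ and $F(0)=F(0+)$. By Taylor's formula, the lemma holds for the divergence $\bE^{\bB}[F(\rmd\bA/\rmd\bB)]$ with weight $F''(t)$. The theorem therefore holds for this divergence as well, with the same priors, provided that $\bQ\ll\bP$ and that the divergence between them is finite.

\section{Proofs}\label{sec:proofs}

Besides elementary integration theory, we use two standard facts.

The first is the data processing inequality: passing to a statistic does not increase the KL divergence \citep{kl}. Since $M$ is invariant, its distributions under $\bPi_0\bP$ and $\bPi_1\bQ$ are $\bP^M$ and $\bQ^M$. Hence, for all priors,
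\begin{equation}\label{eq:lower}
  \KL(\bPi_1\bQ,\bPi_0\bP)\ge\KL(\bQ^M,\bP^M).
\end{equation}

The second is the existence of conditional distributions \citep[Theorems~1 and~2]{changpollard}. Under Assumption~\ref{ass}, there is a regular conditional distribution $\bP^{X|y}$ of $X$ given $M=y$, and it is concentrated on $\{x:m(x)=y\}$ for $\bP^M$-almost every $y$.

\subsection{Proof of Corollary~\ref{cor:grow}}

\begin{proof}
Take any priors as in \eqref{eq:finite}, and put $\bP'=\bPi_0\bP$ and $\bQ'=\bPi_1\bQ$. Under these, $M$ still has distributions $\bP^M$ and $\bQ^M$. Theorem~\ref{thm:main} thus gives $\KL(\bU_k\bQ',\bU_k\bP')\to\KL(\bQ^M,\bP^M)$. Both $\bU_k\bP'$ and $\bU_k\bQ'$ are mixtures of the original models, with the convolutions $\bU_k*\bPi_0$ and $\bU_k*\bPi_1$ as priors. Together with \eqref{eq:lower}, this proves \eqref{eq:main}.

By \eqref{eq:lower}, $\KL(\bQ^M,\bP^M)$ is finite, so $T^M$ is defined. It satisfies $\bE^{\bP}_g[T^M]=1$ and $\bE^{\bQ}_g[\ln T^M]=\KL(\bQ^M,\bP^M)$ for every $g$. Now let $T$ be any \textit{e}-statistic, and let $L=\rmd\bQ'/\rmd\bP'$. We have $\ln T\le\ln L+T/L-1$ almost surely under $\bQ'$, and $\bE^{\bQ'}[T/L]\le\bE^{\bP'}[T]\le1$. So $\ln T$ has a $\bQ'$-integrable upper bound, and Fubini's theorem gives
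\begin{equation}\label{eq:weak}
  \inf_{g\in G}\bE^{\bQ}_g[\ln T]\le\bE^{\bQ'}[\ln T]\le\KL(\bQ',\bP').
\end{equation}
Taking the infimum over the priors and using \eqref{eq:main} shows that $T^M$ is GROW.

Finally, for each $g$ the substitution $x\mapsto gx$ permutes the \textit{e}-statistics. Hence $\sup_{T'}\bE^{\bQ}_g[\ln T']$ does not depend on $g$, as in Theorem~4 of \citetalias{plhg}. If $\KL(\bQ,\bPi_0\bP)<\infty$, this constant is finite by \eqref{eq:weak} with $\bQ'=\bQ$. The two criteria then have the same maximizers.
\end{proof}

\subsection{Proof of the main theorem, Theorem~\ref{thm:main}}\label{sec:mainproof}

For distributions $\bA\ll\bB$ and a threshold $t>0$, define
\[
  D_t(\bA,\bB)=\sup_{\phi\text{ test}}\bigl\{\bE^{\bA}[\phi]-t\,\bE^{\bB}[\phi]\bigr\}-(1-t)_+ .
\]
This is the advantage of the best test over the best constant test, so it is nonnegative. With $L=\rmd\bA/\rmd\bB$, the expression in braces equals $\bE^{\bB}[(L-t)\phi]$. The supremum is therefore attained by the indicator of $\{L>t\}$ and equals $\bE^{\bB}[(L-t)_+]$.

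\begin{lemma}\label{lem:integral}
If $\bA\ll\bB$, then $\displaystyle\KL(\bA,\bB)=\int_0^\infty D_t(\bA,\bB)\,\frac{\rmd t}{t}$.
\end{lemma}

\begin{proof}
Since $\bE^{\bB}[L]=1$, the quantity $D_t(\bA,\bB)$ equals $\bE^{\bB}[(t-L)_+]$ for $t<1$ and $\bE^{\bB}[(L-t)_+]$ for $t\ge1$. For every $u\ge0$, direct integration gives
\[
  \int_0^1(t-u)_+\frac{\rmd t}{t}+\int_1^\infty(u-t)_+\frac{\rmd t}{t}=u\ln u-u+1 .
\]
Put $u=L$, take expectations under $\bB$, and apply Tonelli's theorem.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By \eqref{eq:lower}, it suffices to show that $\limsup_k\KL(\bU_k\bQ,\bU_k\bP)\le\KL(\bQ^M,\bP^M)$. Since $\KL(\bQ,\bP)$ is finite, we have $\bQ\ll\bP$, and hence also $\bU_k\bQ\ll\bU_k\bP$ and $\bQ^M\ll\bP^M$.

\medskip\noindent\textbf{Averaging the optimal test.}
Fix $t>0$. Let $R_k\subseteq\cX$ be a set whose indicator attains the supremum in $D_t(\bU_k\bQ,\bU_k\bP)$, and put $f_k(x)=\bU_k\{g:gx\in R_k\}$. By Fubini's theorem, $f_k$ is a test and
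\begin{equation}\label{eq:average}
  D_t(\bU_k\bQ,\bU_k\bP)=\bE^{\bQ}[f_k(X)]-t\,\bE^{\bP}[f_k(X)]-(1-t)_+\le D_t(\bQ,\bP).
\end{equation}

\medskip\noindent\textbf{Replacing it by a test based on $M$.}
For $x\in\cX$ and $h\in G$, the set $B=\{g:ghx\in R_k\}$ satisfies $f_k(hx)=\bU_k\{B\}$ and $f_k(x)=\bU_k\{Bh\}$. By \eqref{eq:reiter}, it follows that $f_k(x)-f_k(x')\to0$ whenever $x$ and $x'$ lie in the same orbit, that is, whenever $m(x)=m(x')$. Define the test $\psi_k(y)=\int f_k\,\rmd\bP^{X|y}$ on $\cM$. By bounded convergence,
\[
  f_k(x)-\psi_k(m(x))=\int\bigl(f_k(x)-f_k(x')\bigr)\,\rmd\bP^{X|m(x)}(x')\longrightarrow0
\]
for $\bP$-almost every $x$, and hence for $\bQ$-almost every $x$. By bounded convergence again, replacing $f_k(X)$ by $\psi_k(M)$ changes each expectation in \eqref{eq:average} by an amount that tends to zero. As $\psi_k$ is a test on $\cM$, this yields
\begin{equation}\label{eq:limit}
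  \limsup_{k\to\infty}D_t(\bU_k\bQ,\bU_k\bP)\le D_t(\bQ^M,\bP^M).
\end{equation}

\medskip\noindent\textbf{Integrating over the threshold.}
Both \eqref{eq:average} and \eqref{eq:limit} hold for every $t>0$. The bound $D_t(\bQ,\bP)$ in \eqref{eq:average} does not depend on $k$, and its integral against $\rmd t/t$ is $\KL(\bQ,\bP)<\infty$ by Lemma~\ref{lem:integral}. The reverse Fatou lemma therefore applies. With \eqref{eq:limit} and Lemma~\ref{lem:integral}, it gives
\begin{align*}
  \limsup_{k\to\infty}\KL(\bU_k\bQ,\bU_k\bP)
  &=\limsup_{k\to\infty}\int_0^\infty D_t(\bU_k\bQ,\bU_k\bP)\,\frac{\rmd t}{t}\\
  &\le\int_0^\infty D_t(\bQ^M,\bP^M)\,\frac{\rmd t}{t}
  =\KL(\bQ^M,\bP^M).\qedhere
\end{align*}
\end{proof}

\end{document}
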